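\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}

\title[Undular bores for the Green-Naghdi equations]{Undular bores in the shallow water limit of the Green-Naghdi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weak dispersion is expected to replace a shock by a modulated wave train governed by Whitham's equations. The known proofs of this statement rely on complete integrability. We prove it, without integrability, for the collapse of a V-shaped surface under the Green-Naghdi equations. For these fixed, non oscillatory data we construct global self-similar solutions. We show that in the shallow water limit they form, along subsequences, two undular bores of finite amplitude, each with a solitary wave edge and a harmonic edge. No limit solves the Saint-Venant equations.
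\end{abstract}

\maketitle

\section{Introduction}

When two masses of shallow water run into each other, the hyperbolic theory predicts a jump of the surface, across which energy is lost. A dispersive model conserves energy, and one expects an expanding train of short waves in place of the jump. Such a structure is called an undular bore, or a dispersive shock wave. Gurevich and Pitaevskii \cite{GP} proposed to describe it by Whitham's modulation equations \cite{Wh}, the wave train degenerating into solitary waves at one end and into waves of vanishing amplitude at the other. For the Korteweg-de Vries (KdV) equation, inverse scattering has turned this picture into a theorem \cite{LL,DVZ}. The same picture is in constant use for non integrable models \cite{EH}, but its justification there is an open problem. As pointed out in \cite{BMR}, the complete analyses of the small dispersion limit are confined to integrable equations. Other validity results for modulation equations, such as \cite{DS,BKZ}, start from a wave train that is already present, and do not cover its birth or its edges.

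The basic model for long waves of large amplitude, the Green-Naghdi system \cite{SG,GN}, is believed not to be integrable. Its modulation equations were studied in \cite{Ga,EGS}. El, Grimshaw and Smyth \cite{EGS} used them to describe undular bores, taking the validity of the modulation description as an assumption and testing it numerically. We prove here that this description is correct for one Cauchy problem, whose data are Lipschitz continuous and do not depend on the small parameter. To our knowledge, no dispersive shock of finite amplitude had been rigorously derived from such data without integrability.

\subsection{The shallow water limit}

Over a flat bottom, the Green-Naghdi equations for the depth $h$ and the mean horizontal velocity $u$ are
\begin{equation}\label{GN}
\left\lbrace\begin{array}{l}
h_t+(hu)_x=0,\\
(hu)_t+(hu^2+p)_x=0,
\end{array}\right.
\qquad p=\frac12h^2+\frac{\mu}{3}h^2\ddot h .
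\end{equation}
A dot stands for $\partial_t+u\partial_x$, and $\mu>0$ is the square of the ratio of the vertical to the horizontal scale. See \cite{AL} for the justification of (\ref{GN}) as a water waves model. Smooth solutions also satisfy
\begin{equation}\label{energy}
e_t+\big((e+p)u\big)_x=0,\qquad e=\frac12hu^2+\frac12h^2+\frac\mu6h\dot h^2 .
\end{equation}
For $\mu=0$, (\ref{GN}) is the Saint-Venant system. We study the limit $\mu\to0$ for the data
\begin{equation}\label{data}
h(0,x)=|x|,\qquad u(0,x)=0 .
\end{equation}
Each half of the fluid, if it were alone, would slide towards the origin according to
\begin{equation}\label{free}
h=|x|+\frac{t^2}{2},\qquad u=-t\,{\rm sgn}\,x ,
\end{equation}
which solves (\ref{GN}) for $x\neq0$ and every $\mu\ge0$. The two halves therefore collide at once.

\begin{defi}\label{defsol}
A solution of (\ref{GN}), (\ref{data}) is a pair $(h,u)$, continuous on $[0,\infty)\times\R$ and satisfying (\ref{data}), such that for $t>0$:
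\begin{itemize}
\item $h>0$, $u$ is of class $C^1$, and $(h,u)$ is smooth for $x\ne0$;
\item $p$ and $e$ extend continuously to $x=0$, and the three conservation laws in (\ref{GN}), (\ref{energy}) hold in the sense of distributions on $(0,\infty)\times\R$.
\end{itemize}
\end{defi}

Since $h^2\ddot h=-(h^3u_x)_t-(h^3uu_x)_x-h^3u_x^2$, the formula for $p$ then also holds across $x=0$ in the sense of distributions.

\subsection{Cnoidal waves and the Whitham equations}

The right-going periodic traveling waves of (\ref{GN}) are functions of $z=(x-ct)/\sqrt\mu$. Up to translation they depend on $c$ and on three numbers $0<a_1<a_2<a_3$, through
\begin{equation}\label{cn1}
u=c-\frac jh,\qquad j^2h_z^2=3(h-a_1)(h-a_2)(a_3-h),\qquad j=\sqrt{a_1a_2a_3}
\end{equation}
(see \cite{EGS}). The profile and its period $L$ are
\begin{equation}\label{cn2}
h=a_2+(a_3-a_2)\,{\rm cn}^2\Big(\frac{2K(\nu)z}{L};\nu\Big),\qquad
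L=\frac{4jK(\nu)}{\sqrt{3(a_3-a_1)}},
\end{equation}
where $\nu=(a_3-a_2)/(a_3-a_1)$ and $K$ is the complete elliptic integral of the first kind. Recall that $K(\nu)\sim\frac12|\log(1-\nu)|$ as $\nu\to1$. The limit $a_2=a_1$ is a solitary wave, and the limit $a_2=a_3$ is a constant state. Left-going waves are obtained by reflection.

Let a bar denote the mean over a period. The Whitham equations for a field $(a_1,a_2,a_3,c)(t,x)$ are
\begin{equation}\label{W1}
\overline h_t+(\overline{hu})_x=0,\qquad
(\overline{hu})_t+(\overline{hu^2+p})_x=0,\qquad
\overline e_t+\big(\overline{(e+p)u}\big)_x=0,
\end{equation}
together with the conservation of waves,
\begin{equation}\label{W2}
(1/L)_t+(c/L)_x=0 .
\end{equation}

\subsection{Undular bores}

The scenario of Gurevich and Pitaevskii can be stated as follows.

\begin{defi}\label{defbore}
A sequence of solutions $(h^\mu,u^\mu)$, with $\mu\to0$, forms a right-going undular bore in ${\mathcal B}=\{t>0,\ x_-(t)<x<x_+(t)\}$ if there is a smooth solution of (\ref{W1})-(\ref{W2}) in ${\mathcal B}$, with $0<a_1<a_2<a_3$, such that:
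\begin{itemize}
\item[(B1)] For suitable phases $z^\mu(t,x)$, the functions
$$
(t',x')\mapsto(h^\mu,u^\mu)(t+\sqrt\mu\,t',x+\sqrt\mu\,x')
$$
differ by $o(1)$ from the cnoidal wave with parameters $(a_1,a_2,a_3,c)(t,x)$, evaluated at $z=x'-ct'+z^\mu$. This holds uniformly for $(t,x)$ in compact subsets of ${\mathcal B}$ and $(t',x')$ bounded.
\item[(B2)] For $x>x_+(t)$, the sequence converges locally uniformly to a smooth solution of the Saint-Venant equations. As $x\uparrow x_+(t)$, the cnoidal wave tends to a solitary wave of positive amplitude, whose state at infinity is the value of that solution at $x_+(t)$.
\item[(B3)] As $x\downarrow x_-(t)$, $a_2$ and $a_3$ have the same positive limit.
\end{itemize}
\end{defi}

Our main result is Theorem \ref{main} in \S\ref{sectmain}. The problem (\ref{GN}), (\ref{data}) has a global self-similar solution for every $\mu>0$. Along a subsequence of any sequence $\mu\to0$, these solutions form two symmetric undular bores filling a region $0<|x|<Z_*t^2$, and they converge to (\ref{free}) outside it. Accelerated pistons and asymmetric data are treated in \S\ref{sectpiston}. The proof uses the scale invariance of (\ref{data}), so it does not cover step data or the breaking of a general smooth wave.

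That self-similar solutions of (\ref{GN}) obey a fourth order system of ordinary differential equations was noticed by Bagderina and Chupakhin \cite{BC}. The idea of obtaining a modulation solution from an ordinary differential equation appears for KdV in \cite{KS}, and the averaging of a slowly varying oscillator is classical \cite{Ku}. The filling of a dry point by Saint-Venant shocks is studied in \cite{CFOPP}. The difficulty here is that the trajectory starts on a separatrix, where averaging degenerates and from where it could escape to zero depth. We overcome it with a quantity that is exactly monotone for every $\mu$, and that keeps the trajectory in the region of oscillations.

\section{Construction of self-similar solutions}

We work on the right half of the fluid and write $\eps^2=2\mu/3$.

\subsection{Equations on the profile}

We label each column of fluid by its initial position $\xi>0$, which is also its initial depth. We look for its depth at time $t$ in the form $\xi H(s)$, with $s=t/\sqrt\xi$. The flow (\ref{free}) corresponds to $H=1$. Set
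$$
V=\frac1H,\qquad \delta=1-V,\qquad k=\frac8{s^2},
$$
and
\begin{equation}\label{moments}
\begin{gathered}
m(s)=\int_0^s\frac{\delta(\sigma)}{\sigma^3}d\sigma,\qquad
N(s)=\int_0^s\frac{\delta(\sigma)}{\sigma^7}d\sigma,\\
n=30s^6N,\qquad g=\frac{15}2s^6N-\frac12s^2m,\qquad P=1+k(g+\delta).
\end{gathered}
\end{equation}
The equation for $H$ is
\begin{equation}\label{ode1}
\eps^2H''=PV^2-1=kV^2(g+\delta)-\delta(2-\delta),
\end{equation}
and the definitions (\ref{moments}) give
\begin{equation}\label{ode2}
sg'=n+2g+7\delta,\qquad sn'=6n+30\delta .
\end{equation}
We call \emph{profile} a smooth solution $H>1$ of (\ref{moments})-(\ref{ode1}) on $(0,\infty)$ such that $H-1$ and $sH'$ are $O(s^r)$ at $s=0$, for some $r>6$. For a profile one has $0<\delta<1$ and $m\le s^4N$. Therefore, with $M:=m(\infty)$,
\begin{equation}\label{basic}
7s^6N\le g\le\frac{15}{2}s^6N,\qquad 0<M-m(s)\le\frac1{2s^2}.
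\end{equation}

\begin{prop}\label{propred}
Let $H$ be a profile and
$$
X(t,\xi)=t^2Z(s),\qquad Z(s)=\frac1{s^2}-\frac12+2m(s).
$$
Then $h(t,X)=\xi H(s)$ and $u(t,X)=X_t$ define a smooth solution of (\ref{GN}) in the region $t>0$, $x>(4M-1)t^2/2$. With $j=2\xi^2/t$, it satisfies
\begin{equation}\label{fields}
u=\frac{2x}t-\frac jh,\qquad
p=\frac{\xi^2}2P=\frac{\xi^2}{2}(1+k+kg)-\frac{j^2}h,\qquad
\dot h=\sqrt\xi\,H' .
\end{equation}
\end{prop}

\begin{rema}
The fluid is bounded on the left by a wall moving with constant acceleration $4M-1$. The Cauchy problem corresponds to a wall at rest, that is, to $M=1/4$.
\end{rema}

\begin{proof}
Since $Z'=-2V/s^3$, the map $Z$ is a diffeomorphism from $(0,\infty)$ onto $(2M-\frac12,\infty)$. Moreover $X_\xi=V$, so $hX_\xi=\xi$, which is the conservation of mass. The momentum equation is then equivalent to $\xi X_{tt}+p_\xi=0$. We compute
\begin{equation}\label{Xt}
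X_t=t\Big(-1+4m+\frac{2\delta}{s^2}\Big),\qquad
X_{tt}=-1+4m+\frac{2\delta}{s^2}+\frac{2\delta'}{s}.
\end{equation}
Since $P=1+60s^4N-4m+8\delta/s^2$, we also have
$$
\frac1\xi\partial_\xi\Big(\frac{\xi^2}2P\Big)=P-\frac s4P'=1-4m-\frac{2\delta}{s^2}-\frac{2\delta'}s=-X_{tt}.
$$
Finally $\ddot h=H''$, so the pressure in (\ref{GN}) is $\frac12h^2(1+\eps^2H'')$. This equals $\frac12\xi^2P$ by (\ref{ode1}). The other formulas follow from (\ref{Xt}) and $j^2=\xi^3k/2$.
\end{proof}

\subsection{A monotone quantity}

For given $k$ and $g$, consider the following function of $H$, in which $\delta=1-1/H$:
$$
R(H)=\delta^2\Big(\frac k2-H\Big)+kg\delta .
$$
Since $\delta^2H=H-2+V$, equation (\ref{ode1}) reads $\eps^2H''=\partial_HR$. Along a solution, define
\begin{equation}\label{ell}
\ell=R(H)-\frac{\eps^2}2H'^2 .
\end{equation}
Then $\ell'=k'(\frac12\delta^2+g\delta)+kg'\delta$. Using $k'=-2k/s$ and (\ref{ode2}), we obtain the identity on which the paper rests:
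\begin{equation}\label{key}
s\ell'=k\delta\,(n+6\delta).
\end{equation}

\begin{prop}\label{propex}
Let $\eps>0$. Every profile satisfies
\begin{equation}\label{bounds}
\ell>0,\qquad H\le1+k\Big(g+\frac12\Big),\qquad \eps^2H'^2\le k(1+2g).
\end{equation}
There is a family of profiles $(H_\lambda)_{\lambda>0}$ along which $M$ and $N(\infty)$ depend continuously on $\lambda$. Both tend to $0$ as $\lambda\to0$, and $M\to\infty$ as $\lambda\to\infty$. In particular, every value $M>0$ is attained.
\end{prop}

\begin{proof}
{\bf Step 1.} We first solve near $s=0$. For $Y=(H-1,sH',g,n)$, the system (\ref{ode1})-(\ref{ode2}) takes the form
$$
sY'=BY+F(s^2,Y),\qquad
B=\begin{pmatrix}0&1&0&0\\ 8\eps^{-2}&1&8\eps^{-2}&0\\7&0&2&1\\30&0&0&6\end{pmatrix}.
$$
Here $F$ is analytic, $F(s^2,0)=0$, and $|\partial_YF|\le C(s^2+|Y|)$ near the origin. The characteristic polynomial of $B$ is $r(r-1)\big((r-2)(r-6)-8\eps^{-2}\big)$. Its roots are real, and the largest one, $r=4+\sqrt{4+8\eps^{-2}}>6$, is simple. Thus $\|(s/\sigma)^B\|\le C(s/\sigma)^r$ for $\sigma\le s$.

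Let $Y_0$ be the corresponding eigenvector with first component $1$. For $\rho$ small, independently of $\lambda$, the map
$$
Y\mapsto\lambda s^rY_0+\int_0^s(s/\sigma)^BF(\sigma^2,Y(\sigma))\frac{d\sigma}\sigma
$$
is a contraction for the norm $\sup s^{-r}|Y|$ on the set $|Y-\lambda s^rY_0|\le\lambda s^r/4$, over the interval $0<s\le\min(\rho,(\rho/\lambda)^{1/r})$. Indeed, its Lipschitz constant is at most $C\sup(s^2+\lambda s^r)\le C\rho$. The fixed point depends continuously on $\lambda\geq0$, and $\delta\ge\lambda s^r/2$ on this interval. Since $r>6$, integrating (\ref{ode2}) shows that $g$ and $n$ are given by (\ref{moments}).

\noindent{\bf Step 2.} Let $\lambda>0$. We have $\ell(0^+)=0$. As long as $\delta>0$, we have $n>0$, so $\ell$ increases by (\ref{key}). At a first zero of $\delta$, (\ref{ell}) would give $\ell\le0$, a contradiction. Hence $H>1$ and $\ell>0$ on the whole interval of existence. The inequality $R>\frac12\eps^2H'^2$ and the identity $\delta H=H-1$ then give (\ref{bounds}), and the same argument applies to any profile. Since $0<\delta<1$, the functions $g$ and $n$ stay bounded on bounded intervals. By (\ref{bounds}), the solution is global.

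\noindent{\bf Step 3.} We have $0\le\delta\le\min(1,Cs^r)$, locally uniformly in $\lambda\ge0$, and $\delta=0$ for $\lambda=0$. Continuity of $M$ and $N(\infty)$ on $[0,\infty)$ follows by dominated convergence. For large $\lambda$, Step 1 gives
$$
M\ge\frac\lambda2\int_0^{(\rho/\lambda)^{1/r}}s^{r-3}ds=\frac{\rho^{1-2/r}}{2(r-2)}\,\lambda^{2/r},
$$
which tends to infinity.
\end{proof}

\subsection{The flow near the wall}

The wall corresponds to $s=\infty$. Write $H=s^2\eta$ and $\tau=\log s$. Then (\ref{ode1}) becomes a damped oscillator,
\begin{equation}\label{damped}
\eps^2(\eta_{\tau\tau}+3\eta_\tau+2\eta)=-\partial_\eta W,\qquad
W=\eta+\frac\Pi\eta-\frac{4}{s^8\eta^2},
\end{equation}
where
$$
\Pi=\frac{1+k+kg}{s^4}=60N+\frac{1-4m}{s^4}+\frac8{s^6}.
$$
Note that $\Pi\to\Pi_\infty:=60N(\infty)$ as $s\to\infty$. Let ${\mathcal E}=\frac12\eps^2\eta_\tau^2+\eps^2\eta^2+W$.

\begin{prop}\label{propwall}
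Let $H$ be a profile. There are constants $S$ and $C$, independent of $\eps$ and uniform for $M$ in compact subsets of $(0,\infty)$, such that
\begin{equation}\label{Ewall}
\eta+\frac1\eta\le C{\mathcal E},\qquad
\big|{\mathcal E}_\tau+3\eps^2\eta_\tau^2\big|\le Cs^{-4}{\mathcal E}\qquad\mbox{for } s\ge S.
\end{equation}
The solution of Proposition \ref{propred} takes the data (\ref{data}). At the wall, $h$, $u$, $u_x$ and $p$ have the limits
\begin{equation}\label{wall}
\eta_\infty t^2,\qquad(4M-1)t,\qquad-\frac2t,\qquad30N(\infty)t^4,
\end{equation}
where $\eta_\infty>0$ is determined by $\eta_\infty^2(1+2\eps^2\eta_\infty)=\Pi_\infty$. If $M=1/4$, extending $h$ evenly and $u$ oddly gives a solution in the sense of Definition \ref{defsol}.
\end{prop}

\begin{proof}
Take $S\geq\max(1,M^{-1/2})$. By (\ref{basic}), $m(S)\ge M/2$, so for $s\ge S$ we have $\Pi\ge56N\ge28M/S^4$. Differentiating the expression of $\Pi$ gives $|\Pi_\tau|\le Cs^{-4}$. Since $H>1$, we have $s^{-8}\eta^{-2}\le s^{-6}\eta^{-1}$. Together with $\Pi\ge8s^{-6}$, this yields $W\ge\eta+\Pi/(2\eta)$. Now (\ref{Ewall}) follows from
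$$
{\mathcal E}_\tau+3\eps^2\eta_\tau^2=\frac{\Pi_\tau}\eta+\frac{32}{s^8\eta^2}.
$$

By Gronwall's lemma ${\mathcal E}$ is bounded. So $\eta$ stays in a compact subset of $(0,\infty)$, and $\eta_\tau$ is bounded and square integrable near $\tau=\infty$. For fixed $\eps$, (\ref{damped}) shows that $\eta_{\tau\tau}$ and $\eta_{\tau\tau\tau}$ are bounded. Hence $\eta_\tau\to0$ and $\eta_{\tau\tau}\to0$. Going back to (\ref{damped}), we get $2\eps^2\eta+1-\Pi_\infty\eta^{-2}\to0$, that is, $\eta\to\eta_\infty$. The limits (\ref{wall}) follow from (\ref{fields}), (\ref{Xt}) and
$$
h=t^2\eta,\qquad -hu_x=\dot h=t(2\eta+\eta_\tau).
$$
Finally, $(H-1)/s^2$ is bounded on $(0,\infty)$. Hence $|h-\xi|+|X-\xi|\le C_\eps t^2$ and $|u|\le C_\eps t$, and the data are attained. If $M=1/4$, then $u$ vanishes at the wall. After reflection, $u$ is $C^1$ and all densities and fluxes are continuous across $x=0$, so the conservation laws hold in the sense of distributions.
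\end{proof}

\section{Small dispersion analysis and justification of the modulation equations}

We consider a sequence $\eps\to0$ and profiles $H_\eps$ such that
\begin{equation}\label{hypM}
M_\eps\to M\in(1/8,\infty).
\end{equation}
Constants are now independent of $\eps$, and $\eps$ is taken small enough. We omit the index $\eps$ in estimates that concern a single profile.

\subsection{Uniform bounds and position of the front}

\begin{prop}\label{propfront}
The sequence $N_\eps(\infty)$ is bounded. Along a subsequence, $m_\eps$, $N_\eps$, $g_\eps$, $n_\eps$, $\ell_\eps$ converge locally uniformly on $(0,\infty)$ to functions $m$, $N$, $g$, $n$, $\ell$. There is a number
$$
0<s_*\le(2M)^{-1/2}<2
$$
such that these five functions vanish on $(0,s_*]$ and are positive on $(s_*,\infty)$. Moreover $m(\infty)=M$, and $H_\eps\to1$ uniformly on $(0,\sigma]$ for every $\sigma<s_*$.
\end{prop}

\begin{rema}
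The last statement excludes isolated solitary waves running ahead of the bore. These would be invisible in the weak limit.
\end{rema}

\begin{proof}
We use twice the following fact: if $1<H\le2$ and $H''\ge\kappa>0$ on an interval, then its length is at most $\sqrt{8/\kappa}$.

\noindent{\bf Step 1.} Fix $s_0$ with $1/(32s_0^2)>\sup M_\eps$. We claim that $kg<16$ at $s_0$. Suppose not. By (\ref{ode2}), $kg$ is increasing, so $P>16$ on $I=[s_0,2s_0]$. Then $\eps^2H''\ge3$ on $E=\{s\in I:H<2\}$, and $\eps^2H''\ge-1$ on $I$.

Since $H$ is analytic, $E$ has finitely many components, and each has length at most $2\eps$. Every component whose closure avoids the endpoints of $I$ contains a critical point of $H$. If $s'\le s''$ are the first and last of these points, then
$$
0=\eps^2\int_{s'}^{s''}H''\,ds\ge4\,|E\cap[s',s'']|-s_0 .
$$
The rest of $E$ lies in at most four components. Hence $|E|\le s_0/4+8\eps\le s_0/2$, and this also holds if there is no such critical point. Since $\delta\ge1/2$ on $I\setminus E$, we get $M_\eps\ge1/(32s_0^2)$, a contradiction.

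By the claim and (\ref{basic}), $N(s_0)$ is bounded, and so is $N(\infty)\le N(s_0)+s_0^{-6}/6$. By (\ref{key}),
\begin{equation}\label{ellint}
48\int_0^s\frac{\delta^2}{\sigma^3}d\sigma\le\ell(s)\le8\,(n(s)+6)\,m(s).
\end{equation}
The five functions are therefore bounded and equi-Lipschitz on compact subsets of $(0,\infty)$, and we can extract a convergent subsequence. By (\ref{basic}), the limit satisfies $m(\infty)=M$.

\noindent{\bf Step 2.} We show that once a first wave has appeared, the next ones follow quickly. Fix $\sigma<2$ and $0<b\le\min(\frac12,1-\frac\sigma2)$. There are $c_1,c_2>0$ such that, for $s'\le\sigma$:
\begin{itemize}
\item[(a)] if $\delta(s')\ge b$, then $g(s'{\rm e}^{c_1\eps})\ge g(s')+c_2\eps$;
\item[(b)] if $g(s')\ge c_2\eps$ and $\delta<b$ on $(s',s'{\rm e}^l)\subset(0,\sigma)$, then $l\le6\eps/\sqrt{g(s')}<1$.
\end{itemize}
For (a), note that $|s\delta'|\le C/\eps$ on $(0,3]$ by (\ref{bounds}). Hence $\delta\ge b/2$ on $[s',s'{\rm e}^{c_1\eps}]$ for a suitable $c_1$, and we integrate $sg'\ge7\delta$.

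For (b), suppose first that $l\le1$. On the interval considered, $kV^2\ge2$ and $V\ge1/2$, so (\ref{ode1}) gives $\eps^2H''\ge kg/4\ge2g(s')/({\rm e}s')^2$. The interval has length at least $ls'$. Thus $l\le2{\rm e}\,\eps/\sqrt{g(s')}$, which is $O(\sqrt\eps)$. This rules out $l=1$, and hence also $l>1$.

Assume now that $\delta(s_1)\ge b$ for some $s_1<\sigma$. Given $s_i<\sigma$, let $s_{i+1}$ be the first point of $[s_i{\rm e}^{c_1\eps},\sigma)$ at which $\delta\ge b$. If there is none, set $s_{i+1}=\sigma$ and stop. By (a), $g(s_i{\rm e}^{c_1\eps})\ge ic_2\eps$. In particular $i\eps\le C$, so the process does stop. By (b),
$$
\log\frac{s_{i+1}}{s_i}\le c_1\eps+\frac{6\eps}{\sqrt{ic_2\eps}}\le C\sqrt{\frac\eps i}.
$$
Summing, we find $\log(\sigma/s_1)\le C\sqrt{i\eps}$ for the last index $i$ with $s_i<\sigma$. Since $g(\sigma)\ge(i-1)c_2\eps$, this gives
\begin{equation}\label{gap}
\log\frac\sigma{s_1}\le C\big(\sqrt{g_\eps(\sigma)}+\sqrt\eps\,\big),
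\end{equation}
with $C$ independent of $s_1$.

\noindent{\bf Step 3.} Take $\sigma=1$ and $b=1/2$. By (\ref{gap}), there is $c_3>0$ such that $\delta_\eps<1/2$ on $(0,c_3)$. Then (b) forces $g_\eps(c_3/{\rm e})<c_2\eps$. The limit $g$ is nondecreasing and, since $M>0$, not identically zero. Hence
$$
s_*:=\inf\{s:g(s)>0\}\in(0,\infty).
$$
By (\ref{basic}) and (\ref{ellint}), the five limit functions vanish on $(0,s_*]$. If $s>s_*$, then $N(s)>N(s_*)$, so $\int_{s_*}^s\delta_\eps$ is bounded away from zero. Hence $m(s)>0$, and $\ell(s)>0$ by (\ref{ellint}) and the Cauchy-Schwarz inequality. Since $m(s_*)=0$, (\ref{basic}) gives $M\le1/(2s_*^2)$.

Finally, let $\sigma<\sigma'<s_*$ and let $b>0$ be small. If $\delta_\eps$ reached $b$ on $(0,\sigma]$ for infinitely many $\eps$, then (\ref{gap}), applied with $\sigma'$, would give $\log(\sigma'/\sigma)\le C\sqrt{g(\sigma')}=0$. Thus $\delta_\eps\to0$ uniformly on $(0,\sigma]$.
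\end{proof}

\subsection{The averaged equations}

We keep this subsequence. For $s>s_*$, use the limit functions to define the cubic polynomial
$$
q(H)=H^2\big(R(H)-\ell\big)=(H-1)^2\Big(\frac k2-H\Big)+kgH(H-1)-\ell H^2 .
$$

\begin{prop}\label{propav}
For every $s>s_*$, the polynomial $q$ has three roots
$$
0<H_1<1<H_2<H_3,\qquad H_1H_2H_3=k/2 .
$$
Let ${\mathcal H}_s(\theta)$ be a periodic solution of
\begin{equation}\label{frozen}
{\mathcal H}_{\theta\theta}=\partial_HR({\mathcal H}),\qquad\frac12{\mathcal H}_\theta^2=R({\mathcal H})-\ell
\end{equation}
with range $[H_2,H_3]$, and let $\av{\cdot}$ denote the mean over its period. Then:
\begin{itemize}
\item If $s_\eps\to s>s_*$, the functions $\theta\mapsto H_\eps(s_\eps+\eps\theta)$ are precompact in $C^2_{loc}(\R)$, and their limits are translates of ${\mathcal H}_s$.
\item For every continuous $F$, $F(H_\eps)\rightharpoonup\av{F(H)}$ weakly-$*$ in $L^\infty_{loc}(s_*,\infty)$.
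\item The limit functions are smooth on $(s_*,\infty)$ and solve
\begin{equation}\label{avsys}
sg'=n+2g+7\av\delta,\quad sn'=6n+30\av\delta,\quad s\ell'=k\big(n\av\delta+6\av{\delta^2}\big).
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
{\bf Step 1.} Precompactness follows from (\ref{bounds}) and (\ref{ode1}). A limit ${\mathcal H}$ solves (\ref{frozen}), so ${\mathcal H}\ge1$ and $q({\mathcal H})\ge0$. On the other hand,
$$
q(0)=k/2>0,\qquad q(1)=-\ell<0,\qquad q(+\infty)=-\infty .
$$
Therefore $q=(H-H_1)(H-H_2)(H_3-H)$ with $0<H_1<1<H_2\le H_3$, and ${\mathcal H}$ takes its values in $[H_2,H_3]$. If $H_2<H_3$, the roots are simple, and ${\mathcal H}$ is periodic and unique up to translation. If $H_2=H_3$, then ${\mathcal H}$ is constant. We allow this case for the moment.

\noindent{\bf Step 2.} By Step 1, for each $s>s_*$ the mean of $F(H_\eps)$ over $[s,s+\eps\Theta]$ approaches $\av F$ when first $\eps\to0$ and then $\Theta\to\infty$. For fixed $\Theta$, the difference between $F(H_\eps)$ and these running means tends weakly to zero. The second assertion follows by dominated convergence. Explicitly,
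$$
\av F=\int_0^{\pi/2}\frac{F(H)H\,d\varphi}{\sqrt{H-H_1}}\Big/\int_0^{\pi/2}\frac{H\,d\varphi}{\sqrt{H-H_1}},\qquad H=H_2+(H_3-H_2)\cos^2\varphi,
$$
which is continuous in $s$. Passing to the limit in (\ref{ode2}) and (\ref{key}) shows that $g$, $n$, $\ell$ are $C^1$ and solve (\ref{avsys}).

\noindent{\bf Step 3.} We show that the oscillations never die out. As $s\downarrow s_*$, $q$ tends to $(H-1)^2(4s_*^{-2}-H)$, so
\begin{equation}\label{rootlim}
H_1\to1,\qquad H_2\to1,\qquad H_3\to4s_*^{-2}>1 .
\end{equation}
Thus $H_2<H_3$ near $s_*$. Suppose that $H_2=H_3$ for the first time at $s=\hat s$. Since $H_1<H_2$, for $s$ near $\hat s$ the function $R$ has a nondegenerate local maximum $H_c(s)$ near the double root, and $H_c$ is $C^1$. Set $D=R(H_c)-\ell$. Then $D(\hat s)=0$, while $D>0$ and $(H_3-H_2)^2\le CD$ just before $\hat s$.

Write $\delta_c=1-1/H_c$ and $d=\delta-\delta_c$. From (\ref{avsys}),
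\begin{align*}
\frac skD'&=-\delta_c^2+\delta_c\big(n+7\av\delta\big)-n\av\delta-6\av{\delta^2}\\
&=-(n+5\delta_c)\av d-6\av{d^2}.
\end{align*}
We have $\av{d^2}\le CD$. Also $\av{\partial_HR}=0$ by (\ref{frozen}), and $\partial_HR=-\omega d+O(d^2)$ with $\omega$ bounded below by a positive constant. Hence $|\av d|\le CD$. It follows that $|D'|\le CD$, which is incompatible with $D(\hat s)=0$.

The roots are therefore simple for all $s>s_*$. The right-hand side of (\ref{avsys}) is then a smooth function of $(s,g,n,\ell)$, and the solution is smooth.
\end{proof}

\subsection{The two edges}

\begin{prop}\label{propedge}
Let $\nu=(H_3-H_2)/(H_3-H_1)$. As $s\downarrow s_*$, one has (\ref{rootlim}), $\av\delta\to0$, and
$$
K(\nu)\sim\frac14\,|\log(s-s_*)| .
$$
As $s\to\infty$, both $H_2/s^2$ and $H_3/s^2$ tend to $\sqrt{60N(\infty)}>0$. Moreover $H_\eps/s^2$, $s^2/H_\eps$ and $\eps H_\eps'/s$ are bounded on $[1,\infty)$, uniformly in $\eps$.
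\end{prop}

\begin{proof}
{\bf Step 1.} Let $s\downarrow s_*$, and write $f\asymp f_1$ if $f/f_1$ stays between two positive constants. Set $\beta=H_2-H_1$, so that $\beta\asymp1-\nu$ and $K=K(\nu)\sim\frac12|\log\beta|$. The mean $\av\cdot$ differs by the weight $H\asymp1$ from the mean over a period of $H=H_2+(H_3-H_2)\,{\rm cn}^2$. The means of ${\rm cn}^2$ and ${\rm cn}^4$ are $\asymp1/K$, and $0<H_2-1<\beta=o(1/K)$. Hence
$$
\av\delta\asymp\av{\delta^2}\asymp1/K .
$$
Computing $q(1)=-\ell$ and $q'(1)=kg-2\ell$ from the factorization of $q$, we get
\begin{equation}\label{q1}
\ell=(1-H_1)(H_2-1)(H_3-1),\qquad kg=(2-H_1-H_2)(H_3-1)+O(\ell).
\end{equation}
In particular $g$ and $n\le30g/7$ are $O(\beta)$. Then (\ref{avsys}) gives $g'\asymp\ell'\asymp1/K$, and so $g\asymp\ell$. Going back to (\ref{q1}), we find $2-H_1-H_2=O(\ell)$ and
$$
\beta^2=(2-H_1-H_2)^2+4(1-H_1)(H_2-1)\asymp\ell .
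$$
Thus $K\sim\frac14|\log\ell|$. Integrating $\ell'|\log\ell|\asymp1$ gives $\ell|\log\ell|\asymp s-s_*$, whence $\log\ell\sim\log(s-s_*)$.

\noindent{\bf Step 2.} By (\ref{bounds}), ${\mathcal E}_\eps(S)$ is bounded. By (\ref{Ewall}), ${\mathcal E}_\eps$ is then uniformly bounded on $[S,\infty)$, which with (\ref{bounds}) proves the last assertion. It also follows that ${\mathcal E}_\eps+Cs^{-4}$ is nonincreasing and that $\int_S^\infty\eps^2\eta_\tau^2\,ds/s\le C$.

A direct computation gives $R(H)+s^2W(H/s^2)=2+k/2+kg$ for all $H$. On compact intervals, $\frac12\eps^2\eta_\tau^2=s^{-2}(R-\ell)+O(\eps)$. Hence ${\mathcal E}_\eps$ converges to
$$
{\mathcal E}_0=s^{-2}(2+k/2+kg-\ell),
$$
and $\frac12\eps^2\eta_\tau^2$ converges weakly to $\av{{\mathcal E}_0-W}$. Consequently ${\mathcal E}_0$ has a limit ${\mathcal E}_\infty$ at infinity, and
\begin{equation}\label{finite}
\int_S^\infty\av{{\mathcal E}_0-W}\frac{ds}s<\infty .
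\end{equation}
The numbers $H_2/s^2<H_3/s^2$ solve $W={\mathcal E}_0$ and stay in a fixed compact subset of $(0,\infty)$. On this set, $W$ converges in $C^2$ as $s\to\infty$ to the strictly convex function $\eta+\Pi_\infty/\eta$, with $\Pi_\infty=60N(\infty)$. If ${\mathcal E}_\infty$ exceeded the minimum of this function, $\av{{\mathcal E}_0-W}$ would tend to the mean kinetic energy of a nonconstant periodic orbit. That is positive, contradicting (\ref{finite}). Both numbers therefore tend to the minimum point $\sqrt{\Pi_\infty}$.
\end{proof}

\subsection{Justification of the Gurevich-Pitaevskii description}\label{sectmain}

By Propositions \ref{propex} and \ref{propwall}, for each $\mu>0$ there is at least one profile with $M=1/4$, and it gives a solution of the Cauchy problem. We can now describe the limit of these solutions.

\begin{theo}\label{main}
For every $\mu>0$, the problem (\ref{GN}), (\ref{data}) has a global self-similar solution $(h^\mu,u^\mu)$ given by a profile. For any choice of such solutions, every sequence $\mu\to0$ has a subsequence for which the following holds, with some $Z_*>0$.
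\begin{itemize}
\item[(i)] The solutions form a right-going undular bore in $0<x<Z_*t^2$, and its mirror image in $-Z_*t^2<x<0$. The phase speed is $c=2x/t$, and the limit flow for $|x|>Z_*t^2$ is (\ref{free}).
\item[(ii)] At the front, the undisturbed depth is $h_*=(Z_*+\frac12)t^2$, and the depth under the crest of the solitary wave is $(2+4Z_*)h_*$. As $x\uparrow Z_*t^2$,
$$
L\sim h_*\sqrt{\frac{2+4Z_*}{3+12Z_*}}\ \Big|\log\Big(Z_*-\frac x{t^2}\Big)\Big| .
$$
\item[(iii)] The densities and fluxes of mass, momentum and energy converge weakly-$*$ in $L^\infty_{loc}((0,\infty)\times\R)$. Their limits are the cnoidal means in the bores and the values given by (\ref{free}), with $\mu=0$, outside. They solve (\ref{W1}) in the sense of distributions on $(0,\infty)\times\R$, across the edges included.
\item[(iv)] The limit $(\overline h,\overline{hu})$ is not a weak solution of the Saint-Venant equations.
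\end{itemize}
\end{theo}

\begin{rema}
{\bf i.} By (iv), no sequence of these solutions converges, even weakly, to an entropy solution of the Saint-Venant equations.\\
{\bf ii.} We do not prove that the limit is independent of the subsequence, nor uniqueness for the Cauchy problem, whose initial depth vanishes at one point. The phases in (B1) are not computed.\\
{\bf iii.} The leading wave more than doubles the depth, so the bore is far from the KdV regime. The theorem concerns the model (\ref{GN}) and makes no claim about the full water waves equations.
\end{rema}

\begin{proof}
We take the subsequence of Proposition \ref{propfront}, with $M=1/4$, and consider $x>0$.

\noindent{\bf Step 1.} The decreasing functions $Z_\eps$ converge locally uniformly to $Z=s^{-2}-\frac12+2m$. One has $Z'=-2/s^3$ for $s<s_*$ and $Z'=-2\av V/s^3$ for $s>s_*$. So $Z$ is strictly decreasing, $Z(\infty)=0$, and the inverse functions also converge locally uniformly. Put
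$$
Z_*=Z(s_*)=s_*^{-2}-\frac12>0 .
$$
For $x>Z_*t^2$, Proposition \ref{propfront} and (\ref{Xt}) give locally uniform convergence to (\ref{free}). There $P_\eps\to1$, and $\eps H_\eps'\to0$ because $\frac12\eps^2H'^2<R$. Hence the dispersive parts of $p$ and $e$ tend to zero.

\noindent{\bf Step 2.} For $0<x<Z_*t^2$, define $s>s_*$ by $Z(s)=x/t^2$, and set
$$
\xi=\frac{t^2}{s^2},\qquad a_i=\xi H_i(s),\qquad c=\frac{2x}t .
$$
These functions are smooth and $0<a_1<a_2<a_3$. Moreover $a_1a_2a_3=\xi^3k/2=(2\xi^2/t)^2$, so the two definitions of $j$ agree.

Let $(t_\mu,x_\mu)\to(t,x)$, and let $s_\eps\to s$ solve $Z_\eps(s_\eps)=x_\mu/t_\mu^2$. At time $t_\mu$, the value $s_\eps+\eps\theta$ corresponds to a point $x_\mu+\sqrt\mu\,z$. Along a subsequence given by Proposition \ref{propav}, we find in the limit
$$
h=\xi{\mathcal H}(\theta),\qquad\frac{dz}{d\theta}=-\sqrt{\frac23}\,\frac{2\xi}{s\,{\mathcal H}(\theta)} .
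$$
Thus $h$ is a periodic function of $z$ with range $[a_2,a_3]$. By (\ref{frozen}), $h_z^2=\frac34s^2q({\mathcal H})$, that is,
$$
j^2h_z^2=3\xi^3q({\mathcal H})=3(h-a_1)(h-a_2)(a_3-h).
$$
With (\ref{fields}), this identifies the limit as a translate of the cnoidal wave (\ref{cn1}). The dependence on $t'$ follows from self-similarity, since
$$
\frac{x+\sqrt\mu\,x'}{(t+\sqrt\mu\,t')^2}=\frac{x+\sqrt\mu\,(x'-ct')}{t^2}+O(\mu).
$$
The sequence $(t_\mu,x_\mu)$ was arbitrary, so (B1) holds.

By (\ref{rootlim}), at the front $a_1,a_2\to h_*$ and $a_3\to4s_*^{-2}h_*=(2+4Z_*)h_*$. The velocity of this solitary wave at infinity is $c-j/h_*=2Z_*t-2h_*/t=-t$. This proves (B2). Proposition \ref{propedge} gives (B3), because $a_i=t^2H_i/s^2$. With (\ref{cn2}) and $Z_*-Z(s)\asymp s-s_*$, it also gives (ii).

\noindent{\bf Step 3.} By (\ref{fields}) and (\ref{ell}), the exact solution satisfies
$$
u=c-\frac jh,\qquad\mu\dot h^2=3\xi\,(R(H)-\ell),\qquad p=\frac{h^2}2\big(1+\partial_HR(H)\big).
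$$
The cnoidal wave satisfies the same relations with the limit coefficients, as one sees from (\ref{cn1}) and $\sqrt\mu\,\dot h=-jh_z/h$. Each density or flux is thus a continuous function $F$ of $H$, with coefficients that converge locally uniformly.

At fixed $t$ we have $|dx|=2t^2s^{-3}V_\eps\,ds$. By Proposition \ref{propav}, the weak limit of $F$ in the variable $x$ is $\av{FV}/\av V$. This equals $\overline F$, because $dz$ is proportional to $V\,d\theta$. Near the front all these quantities are uniformly bounded by (\ref{bounds}), and near $x=0$ by Proposition \ref{propedge}. The weak convergence therefore holds on the whole half-plane, and (\ref{W1}) follows from (\ref{GN}) and (\ref{energy}).

As for (\ref{W2}), $1/L$ has the form $t^{-2}f(x/t^2)$. Any such function $w$ satisfies $w_t+(2xw/t)_x=0$. This completes the proof of (i) and (iii).

\noindent{\bf Step 4.} Consider the defect
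$$
\Delta=\overline{hu^2+p}-\frac{(\overline{hu})^2}{\overline h}-\frac12\overline h^{\,2}.
$$
If the limit solved the Saint-Venant equations, (\ref{W1}) would give $\partial_x\Delta=0$. Since $\Delta=0$ for $x>Z_*t^2$, it would vanish everywhere. But in the bore $\overline h=\xi/\av V$, and (\ref{fields}) gives
$$
\Delta=\frac{\xi^2}2\Big(k\big(g+\av\delta\big)+1-\frac1{(1-\av\delta)^2}\Big)
\ge\frac{\xi^2}2\av\delta\big(k-2-O(\av\delta)\big).
$$
As $s\downarrow s_*$, $\av\delta$ is positive and tends to zero, while $k\to8/s_*^2>2$. Hence $\Delta>0$ just behind the front, which proves (iv).
\end{proof}

\subsection{Pistons and asymmetric data}\label{sectpiston}

The value $M=1/4$ was used only to place the wall at $x=0$. Under the assumption (\ref{hypM}), the same proof gives an undular bore in
$$
(2M-\tfrac12)t^2<x<Z_*t^2,\qquad Z_*=s_*^{-2}-\tfrac12>2M-\tfrac12 .
$$
This has two further consequences.

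\begin{prop}
{\bf i.} Let $A>-1/2$. For every $\mu>0$, the equations (\ref{GN}) have a self-similar solution in $x>At^2/2$, with data (\ref{data}) and with $u=At$ on the piston $x=At^2/2$. Every sequence $\mu\to0$ has a subsequence along which these solutions form an undular bore. The ratio of crest depth to undisturbed depth at its front exceeds $2(1+A)$.

\noindent{\bf ii.} Let $\alpha_\pm>0$, and take the data $h=\alpha_\pm|x|$ for $\pm x>0$, $u=0$. For every $\mu>0$ there is a self-similar solution as in Definition \ref{defsol}, with the line $x=0$ replaced by a curve $x=A_\mu t^2/2$, where $-\alpha_+<A_\mu<\alpha_-$. Every sequence $\mu\to0$ has a subsequence along which an undular bore forms on at least one side of this curve.
\end{prop}

\begin{proof}
For the first point, take $M=(1+A)/4$. The ratio is $2+4Z_*>8M$.

For the second, note that if $(h,u)$ solves (\ref{GN}) with parameter $\alpha^2\mu$, then $(\alpha h,\sqrt\alpha\,u)(\sqrt\alpha\,t,x)$ solves it with parameter $\mu$. Apply this with $\alpha=\alpha_\pm$ to the families of Proposition \ref{propex}, and reflect the second one. By (\ref{wall}), the acceleration of the wall and the value of $p/t^4$ on it describe two continuous curves
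$$
\Gamma_\pm:\ \lambda\in[0,\infty)\mapsto\big(\pm\alpha_\pm(4M_\pm-1),\ 30\alpha_\pm^4N_\pm(\infty)\big).
$$
Consider the half-strip $[-\alpha_+,\alpha_-]\times[0,\infty)$. The curve $\Gamma_+$ starts at its lower left corner, enters the interior, and first leaves it through the right side at a positive height. The curve $\Gamma_-$ does the same from the lower right corner to the left side. The endpoints of these two arcs alternate on the boundary, so the arcs meet at an interior point.

For the corresponding two solutions, the walls coincide and carry the same pressure $p_0t^4$. The depth at the wall is $h_0t^2$ with $h_0^2(\frac12+\frac23\mu h_0)=p_0$, so it is the same on both sides, as is $u_x=-2/t$. Gluing the two solutions gives the desired one.

Along a subsequence, $A_\mu$ converges and keeps one sign, say $A_\mu\ge0$. Then $M_+=\frac14(1+A_\mu/\alpha_+)$ satisfies (\ref{hypM}), and a bore forms on the right.
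\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} B. Alvarez-Samaniego and D. Lannes, \emph{Large time existence for 3D water-waves and asymptotics}, Invent. Math. 171 (2008), 485--541.

\bibitem{BC} Yu. Yu. Bagderina and A. P. Chupakhin, \emph{Invariant and partially invariant solutions of the Green-Naghdi equations}, Prikl. Mekh. Tekh. Fiz. 46 (2005), no. 6, 26--35.

\bibitem{BMR} S. Benzoni-Gavage, C. Mietka and L. M. Rodrigues, \emph{Modulated equations of Hamiltonian PDEs and dispersive shocks}, Nonlinearity 34 (2021); arXiv:1911.10067.

\bibitem{BKZ} T. J. Bridges, A. Kostianko and S. Zelik, \emph{Validity of the hyperbolic Whitham modulation equations in Sobolev spaces}, J. Differential Equations 274 (2021); arXiv:2005.10564.

\bibitem{CFOPP} R. Camassa, G. Falqui, G. Ortenzi, M. Pedroni and G. Pitton, \emph{Singularity formation as a wetting mechanism in a dispersionless water wave model}, Nonlinearity 32 (2019); arXiv:1906.11637.

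\bibitem{DVZ} P. Deift, S. Venakides and X. Zhou, \emph{New results in small dispersion KdV by an extension of the steepest descent method for Riemann-Hilbert problems}, Internat. Math. Res. Notices (1997), no. 6, 285--299.

\bibitem{DS} W.-P. D\"ull and G. Schneider, \emph{Validity of Whitham's equations for the modulation of periodic traveling waves in the NLS equation}, J. Nonlinear Sci. 19 (2009), 453--466.

\bibitem{EGS} G. A. El, R. H. J. Grimshaw and N. F. Smyth, \emph{Unsteady undular bores in fully nonlinear shallow-water theory}, Phys. Fluids 18 (2006), 027104.

\bibitem{EH} G. A. El and M. A. Hoefer, \emph{Dispersive shock waves and modulation theory}, Phys. D 333 (2016), 11--65.

\bibitem{Ga} S. L. Gavrilyuk, \emph{Large amplitude oscillations and their ``thermodynamics'' for continua with ``memory''}, European J. Mech. B Fluids 13 (1994), 753--764.

\bibitem{GN} A. E. Green and P. M. Naghdi, \emph{A derivation of equations for wave propagation in water of variable depth}, J. Fluid Mech. 78 (1976), 237--246.

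\bibitem{GP} A. V. Gurevich and L. P. Pitaevskii, \emph{Nonstationary structure of a collisionless shock wave}, Sov. Phys. JETP 38 (1974), 291--297.

\bibitem{KS} V. Kudashev and B. Suleimanov, \emph{A soft mechanism for the generation of dissipationless shock waves}, Phys. Lett. A 221 (1996), 204--208.

\bibitem{Ku} G. E. Kuzmak, \emph{Asymptotic solutions of nonlinear second order differential equations with variable coefficients}, J. Appl. Math. Mech. 23 (1959), 730--744.

\bibitem{LL} P. D. Lax and C. D. Levermore, \emph{The small dispersion limit of the Korteweg-de Vries equation I, II, III}, Comm. Pure Appl. Math. 36 (1983), 253--290, 571--593, 809--829.

\bibitem{SG} C. H. Su and C. S. Gardner, \emph{Korteweg-de Vries equation and generalizations III}, J. Math. Phys. 10 (1969), 536--539.

\bibitem{Wh} G. B. Whitham, \emph{Non-linear dispersive waves}, Proc. Roy. Soc. London Ser. A 283 (1965), 238--261.

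\end{thebibliography}

\end{document}
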